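\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\fS{{\mathfrak S}}

\title[Unbounded ramification and characteristic $p$]{$p$-adic integrals under unbounded ramification, and rationality in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
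We show that the way a $p$-adic local zeta function varies with the field, under arbitrary ramification, is governed exactly by integrals in characteristic $p$. To a tuple of polynomials we attach one family of quantifier free sets over $\FF_q((t))$ whose volumes give its Poincar\'e series over every $p$-adic field with residue field $\FF_q$. We deduce that the rationality of Igusa's zeta functions over $\FF_q((t))$, which remains open, is equivalent to rationality of $p$-adic zeta functions in the ramification degree. The latter can be taken along sequences of fields with bounded Swan exponent, summed over all fields of bounded root discriminant, or averaged against Serre's mass. Resolution of singularities in equal characteristic $p$ thus implies all three forms. An example shows that the bound on the Swan exponent is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
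Over a fixed $p$-adic field, the local zeta function of a polynomial is rational, by work of Igusa \cite{Igusa} and Denef \cite{Denef}. Its variation with the field is also well understood when the residue characteristic is large or the ramification is bounded, see \cite{Denefdegree}, \cite{Pas}, \cite{CL}. Cluckers and Halupczok \cite{CH} removed both restrictions, for a large class of integrals, and obtained denominators that are independent of the field. Their numerators are expressed by counting points of definable sets in the rings $\cO_K/n\mathcal M_K$. These counts serve as oracles: the theory uses them and does not compute them. When $K$ has ramification degree $e$ and $p$ divides $n$, the rings have length proportional to $e$, so the oracles carry all the dependence on $e$.

\subsection{}
Two problems are therefore left open in \cite{CH}. One is to understand the oracles as $e$ grows. The other is the case of local fields of small positive characteristic, where even the rationality of Igusa's zeta function is unknown; see \cite[Section 3.2]{Cl} for a recent account.

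In this paper we prove that, for Igusa's zeta functions, these are the same problem.

\subsection{}
Fix a power $q$ of a prime $p$. Let $K$ run over the totally ramified finite extensions of $K_0=W(\FF_q)[1/p]$, and write $e=e(K)$ for the degree. For a polynomial $f$ in $n$ variables over $W(\FF_q)$ put
$$
P_K(T)=\sum_{m\geq 0}\Vol\{x\in\cO_K^n\mid \ord f(x)\geq m\}\,T^m .
$$
Since $\cO_K/p\cong\FF_q[t]/(t^e)$, the coefficients with $m\leq e$ are those of a series over $\FF_q((t))$. The later coefficients depend on $K$ itself, and not only on $e$.

Our first result, Theorem \ref{tilt} with Corollary \ref{whole}, computes \emph{all} of $P_K$ in characteristic $p$. It does so with a single finite list of polynomials over $\FF_q[t]$, in which the field $K$ enters as a parameter. In the other direction, Proposition \ref{untilt} realizes one-parameter families of volumes over $\FF_q((t))$ as coefficients of $p$-adic Poincar\'e series.

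\subsection{}
Our main result is Theorem \ref{main}. Write $c(K)=d(K)-e(K)+1$, where $d(K)$ is the exponent of the different, and call it the Swan exponent. Consider the series
$$
\sum_{p\nmid e}P_{K_0(p^{1/e})}(T)\,U^e,\qquad
\sum_K\frac{P_K(T)}{q^{c(K)}\,\#\Aut K}\,U^{e(K)},
$$
and, for $\ell\geq0$,
$$
\sum_{c(K)\leq \ell e(K)}\frac{P_K(T)}{\#\Aut K}\,U^{e(K)}Y^{c(K)} .
$$
We show that each of these is rational for all tuples of polynomials if and only if Igusa's zeta functions over $\FF_q((t))$ are rational for all tuples of polynomials with coefficients in $\FF_q[t]$. The first series may be replaced by its analogues for wildly ramified fields with bounded Swan exponent.

Rationality in $U$ eliminates the oracles: it gives a linear recurrence in $e$, so that finitely many fields determine all the others. By Corollary \ref{res}, it follows from resolution of singularities over $\FF_q$, with no resolution in mixed characteristic needed. On the other hand, the first series can be irrational if all $e$ are allowed, even for $f$ in one variable (Proposition \ref{irrational}).

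\subsection{}
We do not prove the rationality over $\FF_q((t))$, and so we fall short of removing the oracles unconditionally. Corollary \ref{res} is conditional on resolution; the other results mentioned above hold without hypotheses. The passage to characteristic $p$ increases the number of variables, so the known low-dimensional cases of resolution do not feed into it directly.

\subsection{}
The comparison of $\cO_K/p$ with $\FF_q[t]/(t^e)$ goes back to Krasner and Deligne \cite{Deligne}. Kartas \cite{Kartas} used it to prove that the asymptotic theory of $p$-adic fields with a cross-section is undecidable; for this reason we use no angular components. Presenting $\cO_K$ as a quotient of $W[[u]]$ is familiar from integral $p$-adic Hodge theory \cite{Kisin}. Our coordinates on $W[[u]]/p^N$ are a variant of the classical description of Cohen rings by Witt vectors and a $p$-basis, which also underlies the relatively perfect Greenberg transform \cite{BS}. Generating series over tame extensions were introduced and studied in \cite{NS} and \cite{HN}, and largest poles were compared along field extensions in \cite{CS}. For the existential theory of $\FF_q((t))$, resolution was used as a hypothesis in \cite{DS}. The new points here are an exact identity of volumes beyond the precision $p$, and integration over the field as a variable.

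\subsection{}
Section \ref{sec:def} fixes notation and turns $p$-adic fields into parameters. Section \ref{sec:tilt} contains the passage to characteristic $p$, and Section \ref{sec:rat} the rationality results. The technical statements on which they rest are proved in Section \ref{sec:tech}.

\section{Poincar\'e series, and $p$-adic fields as parameters}\label{sec:def}

\subsection{Poincar\'e series}\label{ss:P}
Put $k=\FF_q$, $W=W(k)$, $K_0=W[1/p]$ and $R=k[[t]]$. The letter $K$ always denotes a totally ramified finite extension of $K_0$. Sums over $K$ run over $K_0$-isomorphism classes, and $\Aut K=\Aut(K/K_0)$. A uniformizer has $\ord$ equal to $1$. On a compact group, $\Vol$ is the Haar measure of total mass $1$.

Let $\cO$ be $\cO_K$ or $R$, and let $f=(f_1,\ldots,f_r)$ be a tuple in $\cO[x_1,\ldots,x_n]$. For $m\in\NN^r$ put
$$
V(m)=\Vol\{x\in\cO^n\mid \ord f_i(x)\geq m_i\mbox{ for all }i\},\qquad P(T)=\sum_m V(m)T^m .
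$$
We use multi-index notation, with $|m|=m_1+\dots+m_r$. We write $V_K,P_K$ when $\cO=\cO_K$, and $V_R,P_R$ when $\cO=R$.

A power series $G$ is \emph{rational} if $BG=A$ for some complex polynomials $A$ and $B\neq0$.

When the $f_i$ are nonzero, Igusa's zeta function in several variables (see \cite{Loeser}) is $Z(T)=\int_{\cO^n}T^{\ord f(x)}|dx|$, with $T_i=q^{-s_i}$. One has
\begin{equation}\label{PZ}
P(T)=\int_{\cO^n}\prod_i\frac{1-T_i^{1+\ord f_i(x)}}{1-T_i}\,|dx| ,
\end{equation}
which expresses $P$ through the zeta functions of the subtuples of $f$. Conversely, $Z$ is obtained from $P$ by applying $G\mapsto G-(G-G|_{T_i=0})/T_i$ for each $i$. A zero polynomial $f_i$ only contributes a factor $1/(1-T_i)$ to $P$. Thus rationality of all the $P$ is equivalent to rationality of all the $Z$.

\subsection{Distinguished power series}
Put $\fS=W[[u]]$, $\fS_N=\fS/p^N$ and $\partial=u\,d/du$. We identify $\fS/p$ with $R$ by $u\mapsto t$, and denote reduction modulo $p$ by a bar. For $e\geq1$ let
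$$
\cE_e=\{E\in\fS\mid \ord\bar E=e,\ E(0)\in pW^\times\}.
$$
By Weierstrass preparation, $E\in\cE_e$ is a unit times an Eisenstein polynomial of degree $e$. Hence $\fS/(E)$ is the valuation ring of a field $K_E$ of degree $e$, in which the image $\pi$ of $u$ is a uniformizer. The different is generated by $E'(\pi)$, so
\begin{equation}\label{diff}
\ord\,(\partial E)(\pi)=e+c(K_E).
\end{equation}

\begin{lem}\label{mass}
One has $\Vol(\cE_e)=(1-q^{-1})^2q^{-e}$. For $K$ of degree $e$, the proportion of $E\in\cE_e$ with $K_E\cong K$ is $q^{-c(K)}/\#\Aut K$.
\end{lem}
\begin{proof}
Let $N\geq2$ and let $E_0$ be an Eisenstein polynomial of degree $e$. The Weierstrass polynomial of $E$ is congruent to $E_0$ modulo $p^N$ exactly when the image of $E$ lies in $E_0\fS_N^\times$. As $E_0$ is a nonzero divisor of $\fS_N$ with quotient of order $q^{Ne}$, this set has volume $(1-q^{-1})q^{-Ne}$, independently of $E_0$. There are $(1-q^{-1})q^{(N-1)e}$ Eisenstein polynomials modulo $p^N$, which gives the first statement. It also shows that the Weierstrass polynomial is uniformly distributed. The second statement is now Serre's theorem \cite{Serre} that the proportion of Eisenstein polynomials of degree $e$ which define $K$ is $q^{-c(K)}/\#\Aut K$.
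\end{proof}

For $A\in\fS^\times$ write $K_{e,A}$ for the field attached to $u^eA-p$. Thus $K_{e,1}=K_0(p^{1/e})$. Every $K$ is of the form $K_{e,A}$, since $p/\pi^e$ is a unit of $W[[\pi]]$. Say that $e$ is \emph{admissible} for $A$ if $e\bar A+t\bar A'\neq0$. If $\bar A'\neq0$, every $e$ is admissible; otherwise, the admissible $e$ are those prime to $p$.

\begin{lem}\label{krasner}
Let $A,B\in\fS^\times$ and $c=\ord(e\bar A+t\bar A')$. If $e>2c$ and $\bar A\equiv\bar B\bmod t^{2c+1}$, then $K_{e,A}\cong K_{e,B}$, and this field has Swan exponent $c$.
\end{lem}
\begin{proof}
Work in $K=K_{e,A}$, where $\cO_K/p=R/t^e$. By (\ref{diff}),
$$c(K)=\ord\big(eA(\pi)+\pi A'(\pi)\big),$$
and this equals $c$ because $c<e$. The restricted power series
$$
\Phi(z)=(1+z)^eB\big(\pi(1+z)\big)-A(\pi)
$$
has $\ord\Phi(0)\geq2c+1$ and $\ord\Phi'(0)=c$. By Hensel's lemma it has a zero $z$ with $\ord z>0$. Then $\pi'=\pi(1+z)$ is a uniformizer of $K$ with $\pi'^eB(\pi')=p$.
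\end{proof}

In particular, for each $j$ there is a finite set of polynomials $A$ such that every $K$ with $c(K)\leq j$ and $e(K)>2j$ is isomorphic to $K_{e,A}$, with $A$ in this set and $e$ admissible. It suffices to take lifts of the units of $R/t^{2j+1}$.

\subsection{Coordinates in characteristic $p$}
Write $W_N(R)$ for the ring of Witt vectors of length $N$, and $h_0,\ldots,h_{N-1}$ for the components of $h\in W_N(R)$. The next statement is proved in Section \ref{ss:witt}.

\begin{prop}\label{witt}
Let $N\geq2$ and $M=Np^N$. There are an embedding of $W$-algebras $\iota:\fS_N\to W_N(R)$ and a continuous surjection $R^M\to\fS_N$, written $\theta\mapsto\langle\theta\rangle$, with the following properties.
\begin{enumerate}
\item An element $h$ lies in $u^m\fS_N$ if and only if $\ord\iota(h)_j\geq p^jm$ for all $j<N$. Moreover $\iota(h)_0=\bar h$, and the image of $\iota(h)$ in $W_N(k)$ is $h(0)$.
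\item The map $\theta\mapsto\langle\theta\rangle$ carries the Haar measure of $R^M$ to that of $\fS_N$.
\item The components of $\iota\langle\theta\rangle$ and of $\iota(\partial\langle\theta\rangle)$ are polynomials in $\theta$ over $\FF_p[t]$.
\item For $A\in W[u]$ there is a polynomial map $\theta_A:R\to R^M$ over $k[t]$ such that $\langle\theta_A(g)\rangle=A\,\tilde g^{\,p^N}-p$, for all $g\in R$ and all lifts $\tilde g\in\fS_N$ of $g$.
\end{enumerate}
\end{prop}

\section{Passage to characteristic $p$}\label{sec:tilt}

\subsection{From $p$-adic volumes to volumes over $\FF_q((t))$}
Fix a tuple $f=(f_1,\ldots,f_r)$ in $W[x_1,\ldots,x_n]$. To keep track of the different, for $K$ of degree $e$ and $m_0\in\NN$ put
$$
V_K(m_0;m)=\begin{cases}V_K(m)&\mbox{if } e+c(K)\geq m_0,\\ 0&\mbox{otherwise.}\end{cases}
$$

\begin{thm}[Volumes in characteristic $p$]\label{tilt}
Let $N\geq2$. There are $M'\geq0$ and polynomials $H_{ij}(\theta,\xi)$ over $k[t]$, for $0\leq i\leq r$ and $0\leq j<N$, such that the following holds. Let $e\geq 1$ and $E\in\cE_e$, and let $\theta\in R^M$ be such that $\langle\theta\rangle$ is the image of $E$ in $\fS_N$. Then, for $0\leq m_0,\ldots,m_r\leq Ne$,
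$$
V_{K_E}(m_0;m)=q^{(N-1)(m_0+|m|)}\Vol\{\xi\in R^{M'}\mid\ord H_{ij}(\theta,\xi)\geq p^jm_i\mbox{ for all }i,j\}.
$$
If the $f_i$ have coefficients in $\ZZ_p$, then the $H_{ij}$ can be taken over $\FF_p[t]$, independently of $q$.
\end{thm}
\begin{proof}
Put $K=K_E$ and $f_0=\partial E$, viewed as a constant polynomial in $x$. By (\ref{diff}), $V_K(m_0;m)$ is the volume of the set of $x\in\cO_K^n$ with $\ord f_i(x)\geq m_i$ for $i=0,\ldots,r$. For $m_i\leq Ne$ one has
$$
\fS_N/(E,u^{m_i})=\cO_K/(p^N,\pi^{m_i})=\cO_K/\pi^{m_i}.
$$
So $V_K(m_0;m)$ is also the volume of the set of $x\in\fS_N^n$ with $f_i(x)\in(E,u^{m_i})$ for all $i$.

Membership in this ideal is an existential condition, but its witnesses can be counted. The ring $\fS_N/u^{m_i}$ has $q^{Nm_i}$ elements. Multiplication by $E$ on it has a cokernel of order $q^{m_i}$, and hence a kernel of the same order. For given $x$, the set
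$$
\{y_i\in\fS_N\mid f_i(x)-Ey_i\in u^{m_i}\fS_N\}
$$
therefore has volume $q^{-(N-1)m_i}$ if $f_i(x)\in(E,u^{m_i})$, and is empty otherwise. By Fubini's theorem, $q^{-(N-1)(m_0+|m|)}V_K(m_0;m)$ is the volume of
$$
\{(x,y)\in\fS_N^{n}\times\fS_N^{r+1}\mid f_i(x)-Ey_i\in u^{m_i}\fS_N\mbox{ for }i=0,\ldots,r\}.
$$

Now write each of the $n+r+1$ coordinates of $(x,y)$ in the form $\langle\cdot\rangle$. This introduces a variable $\xi\in R^{M'}$ with $M'=(n+r+1)M$, and preserves volumes by Proposition \ref{witt}(2). Let $H_{ij}(\theta,\xi)$ be the $j$-th component of $\iota\big(f_i(x)-\langle\theta\rangle y_i\big)$, where $f_0=\partial\langle\theta\rangle$. By Proposition \ref{witt}(3), and since the Witt vector operations are polynomial, $H_{ij}$ is a polynomial over $k[t]$. It is a polynomial over $\FF_p[t]$, not depending on $q$, when $f$ is defined over $\ZZ_p$. Proposition \ref{witt}(1) gives the formula.
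\end{proof}

By Proposition \ref{numerator} below, there are a nonzero polynomial $\Delta(T)=\sum_\delta\Delta_\delta T^\delta$ and an integer $N_0$ such that, for every $K$, the series $\Delta P_K$ is a polynomial of degree at most $N_0e(K)$ in each variable. This polynomial equals its own truncation, which gives the following.

\begin{cor}\label{whole}
Let $N\geq\max(N_0,2)$. For every $K$, of degree $e$ say,
\begin{equation}\label{trunc}
\Delta(T)P_K(T)=\sum_\delta\Delta_\delta\sum_{\substack{m\in\NN^r\\ m_i+\delta_i\leq Ne\ \text{for all }i}}V_K(m)\,T^{m+\delta}.
\end{equation}
Every $V_K(m)=V_K(0;m)$ on the right hand side is given by Theorem \ref{tilt}. \qed
\end{cor}

\subsection{The other direction}
The parameter in Theorem \ref{tilt} cannot be avoided: one-parameter families in characteristic $p$ occur among $p$-adic volumes, with the field playing the role of the parameter.

\begin{prop}\label{untilt}
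Let $g_1,\ldots,g_r\in k[z,x_1,\ldots,x_n]$, with lifts $\tilde g_i$ over $W$, and let $\rho\geq2$ be prime to $p(q-1)$. Put $f=(z^\rho-p,\tilde g_1,\ldots,\tilde g_r)$. For $y\in R$ with $1\leq l=\ord y<\infty$, choose a lift $\tilde y\in u^l\fS^\times$, and let $K$ be the field attached to $\tilde y^\rho-p$, of degree $e=\rho l$. Then, for $m_i\leq e$,
$$
\Vol\{x\in R^n\mid\ord g_i(y,x)\geq m_i\mbox{ for all }i\}=q^{e}\,V_K(2e-l,m_1,\ldots,m_r).
$$
\end{prop}
\begin{proof}
Put $y_K=\tilde y(\pi)$, so that $y_K^\rho=p$. Since $\rho$ is prime to $q-1$, one has $\ord(z^\rho-p)>e$ if and only if $z/y_K\equiv1\bmod\pi$. Since $\rho$ is prime to $p$, one then has $\ord(z^\rho-p)=e-l+\ord(z-y_K)$. So the condition $\ord(z^\rho-p)\geq2e-l$ says that $z\equiv y_K\bmod p$, and it has volume $q^{-e}$. The other conditions can be read in $\cO_K/p=R/t^e$, where $y_K$ becomes $y$.
\end{proof}

\section{Rationality in the ramification degree}\label{sec:rat}

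\subsection{The equivalence}

\begin{thm}[Ramification and characteristic $p$]\label{main}
For each prime power $q$, the following are equivalent.
\begin{enumerate}
\item[(I)] For every tuple of polynomials over $\FF_q[t]$, the series $P_R(T)$ is rational.
\item[(II)] For every tuple of polynomials over $W$ and every $A\in W[u]$ with $A(0)\in W^\times$, the series
$$\sum_{e\ \mathrm{admissible}}P_{K_{e,A}}(T)\,U^e$$
is rational.
\item[(III)] For every tuple of polynomials over $W$ and every $\ell\in\NN$, the series
$$\sum_{K,\ c(K)\leq\ell e(K)}\frac{P_K(T)}{\#\Aut K}\,U^{e(K)}Y^{c(K)}$$
is rational.
\item[(IV)] For every tuple of polynomials over $W$, the series
$$\sum_{K}\frac{P_K(T)}{q^{c(K)}\,\#\Aut K}\,U^{e(K)}$$
is rational.
\end{enumerate}
Moreover, the case $A=1$ of {\rm(II)} already implies {\rm(I)}, and so does the case $\ell=0$ of {\rm(III)}.
\end{thm}

A product of Poincar\'e series in separate variables is the Poincar\'e series of a longer tuple. So (III) and (IV) also cover all joint moments of the $P_K$ as $K$ varies.

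Call $S\subset R^a\times\NN^b$ \emph{basic} if it is a Boolean combination of conditions $\ord g(\theta)\geq L(m)$, where $g$ is a polynomial over $k[t]$ and $L$ is an affine linear form over $\ZZ$. Taking $g=1$ gives linear inequalities on $m$. We will use Proposition \ref{basic}, which says that (I) implies the rationality of $\sum_m\Vol(S_m)X^m$ for every basic $S$.

\begin{proof}[Proof that {\rm(I)} implies {\rm(III)} and {\rm(IV)}]
Take $N\geq\max(N_0,\ell+2)$, with $\ell=0$ for (IV). By Proposition \ref{witt}(1), the element $\langle\theta\rangle$ comes from $\cE_e$ if and only if
\begin{equation}\label{theta}
\ord\iota\langle\theta\rangle_0=e\quad\mbox{and}\quad\ord\iota\langle\theta\rangle_1=0 ,
\end{equation}
and in that case all its lifts lie in $\cE_e$. Let $v(e,m_0,m)$ be the volume of the set of $(\theta,\xi)$ which satisfy (\ref{theta}) and $\ord H_{ij}(\theta,\xi)\geq p^jm_i$ for all $i,j$. These conditions are basic. Integrate the formula of Theorem \ref{tilt} over $\theta$, using Proposition \ref{witt}(2) and Lemma \ref{mass}. For $m_0,\ldots,m_r\leq Ne$ this gives
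\begin{equation}\label{avg}
\sum_{e(K)=e}\frac{V_K(m_0;m)}{q^{c(K)}\,\#\Aut K}=\frac{q^{e+(N-1)(m_0+|m|)}}{(1-q^{-1})^2}\,v(e,m_0,m).
\end{equation}

By (\ref{trunc}) and (\ref{avg}), the product of $\Delta(T)$ with the series in (IV) is a finite linear combination of the series
$$
T^\delta\sum_{e\geq1}\ \sum_{m_i+\delta_i\leq Ne}v(e,0,m)\,(qU)^e\,(q^{N-1}T)^m .
$$
Each of them is rational by Proposition \ref{basic}.

For (III), let $0\leq c\leq\ell e$, so that $e+c+1\leq Ne$. The difference of (\ref{avg}) at $m_0=e+c$ and at $m_0=e+c+1$, multiplied by $q^c$, is the sum of $V_K(m)/\#\Aut K$ over the fields with $e(K)=e$ and $c(K)=c$. So the product of $\Delta(T)$ with the series in (III) is a finite linear combination of the series
$$
T^\delta\sum_{e\geq1}\ \sum_{0\leq c\leq\ell e}\ \sum_{m_i+\delta_i\leq Ne}v(e,e+c+\epsilon,m)\,(q^NU)^e\,(q^NY)^c\,(q^{N-1}T)^m ,
$$
with $\epsilon\in\{0,1\}$. Proposition \ref{basic} applies to these as well.
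\end{proof}

\begin{proof}[Proof that {\rm(I)} implies {\rm(II)}]
The parameter $u^eA-p$ is not polynomial in any variable, since $e$ occurs as an exponent. We replace it by a polynomial family whose members define the same fields.

The number $\ord(e\bar A+t\bar A')$ depends only on $e$ modulo $p$. Let $c_0$ be its maximum over the admissible $e$. Take $N\geq\max(N_0,2)$ with $p^N>2c_0$, and put $d=p^N(q-1)$. It suffices to treat the $e$ in one admissible class $e=a+dl$, with $1\leq a\leq d$ fixed and $l\geq0$. Since each $P_K$ is rational, we may also discard the terms with $e\leq2c_0$.

Let $g\in R$ have order $l$. Write $g=t^lg_1$, and let $\tilde g_1\in\fS^\times$ lift $g_1$. By Proposition \ref{witt}(4), the point $\theta(g)=\theta_{u^aA}(g^{q-1})$ depends polynomially on $g$, and $\langle\theta(g)\rangle$ is the image of
$$
E=u^{e}B-p,\qquad B=\tilde g_1^{\,d}A .
$$
We have $g_1^{q-1}\equiv1\bmod t$, and hence $\bar B\equiv\bar A\bmod t^{p^N}$. By Lemma \ref{krasner}, $K_E\cong K_{e,A}$ for every such $g$.

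Integrate the formula of Theorem \ref{tilt}, with $m_0=0$, over the set $\ord g=l$, which has volume $(1-q^{-1})q^{-l}$. For $m_i\leq Ne$ we find that $V_{K_{e,A}}(m)$ equals $(1-q^{-1})^{-1}q^{l+(N-1)|m|}$ times the volume of
$$
\{(g,\xi)\mid\ord g=l,\ \ord H_{ij}(\theta(g),\xi)\geq p^jm_i\mbox{ for all }i,j\}.
$$
These sets, together with the inequalities $m_i+\delta_i\leq N(a+dl)$ and $a+dl>2c_0$, form a basic family indexed by $(l,m)$. We conclude by (\ref{trunc}) and Proposition \ref{basic}.
\end{proof}

\begin{proof}[Proof of the converse implications]
Assume (II) for $A=1$, or (III) for $\ell=0$, or (IV). In each case we have a rational series $G=\sum_{e\in J}P_e(T)U^e$, where $J$ consists of all positive integers or of those prime to $p$. Here $P_e$ is a convex combination of series $P_K$ with $e(K)=e$. For (III) and (IV) this follows from Lemma \ref{mass}, since $c(K)=0$ exactly when $p\nmid e(K)$.

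First let $g$ be a tuple of polynomials over $k$, and let $f$ be a lift of $g$ to $W$. As $\cO_K/p\cong R/t^{e}$ over $k$, we have $V_K(m)=V_R(m)$ whenever $e\geq\max_im_i$. So the coefficient of $T^m$ in $(1-U^p)G$ is a polynomial in $U$. Its value at $U=1$ is $\kappa V_R(m)$, where $\kappa$ is the number of classes modulo $p$ in $J$. By Lemma \ref{spec}, $P_R$ is rational.

Now let $g_i(t,x)$ be polynomials over $k[t]$. Apply the previous paragraph to the tuple $(x_0,g_1(x_0,x),\ldots,g_r(x_0,x))$, which is defined over $k$. If $\ord x_0=1$, then $t\mapsto x_0$ defines a $k$-automorphism of $R$, and this automorphism preserves $\ord$ and $\Vol$. Hence
$$
\Vol\{(x_0,x)\mid\ord x_0=1,\ \ord g_i(x_0,x)\geq m_i\mbox{ for all }i\}=(q-1)q^{-2}\,V_R(m),
$$
where $V_R$ refers to the $g_i(t,x)$. So $(q-1)q^{-2}P_R$ is the difference between the coefficients of $T_0$ and of $T_0^2$ in a rational series. It is therefore rational, by Lemma \ref{spec}.
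\end{proof}

\subsection{Consequences of resolution}
By \emph{embedded resolution over $k$} we mean the following statement. For every nonzero $g\in k[x_1,\ldots,x_n]$ there is a proper morphism $h:X\to\AA_k^n$, with $X$ smooth, such that $h$ is an isomorphism over $g\neq0$ and the zero set of $g\circ h$ is a divisor with strict normal crossings.

\begin{cor}\label{res}
Assume embedded resolution over $\FF_q$. Then {\rm(II)}, {\rm(III)} and {\rm(IV)} hold. In particular, for every tuple $f$ and every $j$, there are finitely many rational series in $(T,U)$ such that each $P_K$ with $c(K)\leq j$ is the coefficient of $U^{e(K)}$ in one of them.
\end{cor}
\begin{proof}
Let $g_1,\ldots,g_r$ be nonzero polynomials over $k$, and resolve their product. We compute $Z$ as in \cite{Denefdegree}. Suppose that a point of $X(k)$ lies on exactly $b$ components of the divisor. Let $\mu_1,\ldots,\mu_b\in\NN^r$ be the multiplicities of the $g_i\circ h$ along them, and $\nu_1-1,\ldots,\nu_b-1$ those of the Jacobian. Local coordinates identify the $R$-points above this point with $(tR)^n$, and these contribute
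$$
q^{-(n-b)}\prod_{i=1}^b\frac{(1-q^{-1})\,q^{-\nu_i}T^{\mu_i}}{1-q^{-\nu_i}T^{\mu_i}} .
$$
So $Z$ is rational for tuples over $k$. The last paragraph of the preceding proof then gives (I), and Theorem \ref{main} applies. The final statement follows from (II) and the remark after Lemma \ref{krasner}, as there are only finitely many $K$ of degree at most $2j$.
\end{proof}

\begin{remark}
For large $j$, the condition $c(K)\leq j$ holds for most fields of every large degree. Indeed, let $u^e+\sum a_iu^i$ be an Eisenstein polynomial with $e>j$ which defines a field with $c(K)>j$. By (\ref{diff}), $p^2$ divides $a_i$ for all $i\leq j$ prime to $p$. So these fields have total mass at most $q^{-(j-\lfloor j/p\rfloor)}$.
\end{remark}

\subsection{Unbounded Swan exponent}
The restriction to admissible $e$ in (II) is necessary.

\begin{prop}\label{irrational}
For $f=x^p-p^{p-1}x-p^{p-1}$, the series $\sum_{e\geq1}P_{K_0(p^{1/e})}(T)\,U^e$ is not rational.
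\end{prop}
\begin{proof}
Write $e=p^je'$ with $p\nmid e'$, and let $\pi^e=p$. We have $f(pw)=p^pg(w)$, where $g(w)=w^p-w-\pi^{-e}$. Put $w_0=\sum_{i=1}^j\pi^{-e/p^i}$. The mixed terms of $w_0^p$ lie in $\cO_K$, so $g(w_0)\equiv-\pi^{-e'}$ modulo $\cO_K$.

If $\ord z\geq-e/p$, then $g(w_0+z)\equiv-\pi^{-e'}+z^p-z$ modulo $\cO_K$. The order of $z^p-z$ is non-negative or divisible by $p$, so $\ord g(w_0+z)\leq-e'$. If $\ord z<-e/p$, then $\ord g(w_0+z)=p\ord z<-e$. As $pw_0\in\cO_K$, the maximum of $\ord f$ on $\cO_K$ is $pe-e'$. Thus $P_e=P_{K_0(p^{1/e})}$ is a polynomial of degree $pe-e'$.

If the series were rational, there would be polynomials $B_0,\ldots,B_\rho$ in $T$, with $\rho\geq1$ and some $B_{i_0}\neq0$, such that $\sum_iB_iP_{e-i}=0$ for all large $e$. Take $e-i_0=p^j$ with $j$ large. The term with $i=i_0$ has degree at least $p^{j+1}-1$. For $i\neq i_0$, the prime-to-$p$ part of $e-i$ is at least $(p^j-\rho)/\rho$. So all other terms have degree at most $p^{j+1}-p^j/\rho+O(1)$, a contradiction.
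\end{proof}

\section{Witt vectors, numerators, and basic sets}\label{sec:tech}

This section proves Proposition \ref{witt} and the three statements used in Sections \ref{sec:tilt} and \ref{sec:rat}. It depends on nothing in those two sections, apart from the definition of basic sets and the statement of condition (I).

\subsection{Witt vectors}\label{ss:witt}
Write $[g]$ for the Teichm\"uller lift of $g$, and $\mathsf F$ and $\mathsf V$ for Frobenius and Verschiebung. Since $R$ has characteristic $p$, the map $\mathsf F$ raises each component to the $p$-th power, and $\mathsf{VF}=\mathsf{FV}=p$.

\begin{proof}[Proof of Proposition \ref{witt}]
Multiplication by $[t]^m$ multiplies the $j$-th component by $t^{mp^j}$. So $[t]$ is a nonzero divisor, and $[t]^mW_N(R)$ is defined by the inequalities in (1). These ideals define the product topology of $W_N(R)=R^N$. Let $\iota$ be the continuous $W$-algebra map with $\iota(u)=[t]$.

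Suppose that $h=\sum_{l\geq i}c_lu^l$ satisfies $\iota(h)\in[t]^mW_N(R)$, with $i<m$. Dividing by $[t]^i$ and mapping to $W_N(k)$ gives $c_i=0$. Hence $\iota^{-1}([t]^mW_N(R))=u^m\fS_N$. This proves the first assertion of (1) and the injectivity of $\iota$. The other assertions of (1) are clear.

Put $Q=p^N$ and consider the continuous additive map
$$
\sigma:W_N(R)^Q\to W_N(R),\qquad(w^{(i)})_{0\leq i<Q}\mapsto\sum_{i<Q}[t]^i\,\mathsf F^N(w^{(i)}).
$$
We claim that its image is $\iota(\fS_N)$. If two Witt vectors agree modulo $\mathsf V^lW_N(R)$, with $l\geq1$, then their $p$-th powers agree modulo $\mathsf V^{l+1}W_N(R)$. For a lift $\tilde g\in\fS_N$ of $g\in R$, the vectors $\iota(\tilde g)$ and $[g]$ agree modulo $\mathsf VW_N(R)$. Therefore, for $w\in W_N(R)$ and any lifts $\tilde w_j$ of its components,
\begin{equation}\label{frob}
\mathsf F^N(w)=\sum_{j<N}p^j[w_j]^{p^{N-j}}=\iota\Big(\sum_{j<N}p^j\tilde w_j^{\,p^{N-j}}\Big).
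\end{equation}
So the image of $\sigma$ lies in $\iota(\fS_N)$. It is a closed subgroup, by compactness. For $a\in W_N(k)$, $i<Q$ and $g\in R$, it contains
\begin{equation}\label{mono}
a[t]^{i+Ql}[g]^Q=[t]^i\,\mathsf F^N\big(\mathsf F^{-N}(a)\,[t^lg]\big).
\end{equation}
Taking $g=1$ proves the claim.

Identify $W_N(R)^Q$ with $R^M$ by components, and put $\langle\theta\rangle=\iota^{-1}\sigma(\theta)$. This is a continuous surjective homomorphism of compact groups, so it preserves Haar measures. The $j$-th component of a sum of Witt vectors is the sum of their $j$-th components plus a polynomial in the earlier ones. Hence the product measure on $R^N$ is the Haar measure of $W_N(R)$, and (2) follows.

The element $\sum_jp^j\tilde w_j^{\,p^{N-j}}$ in (\ref{frob}) is killed by $\partial$ in $\fS_N$. So
$$
\iota(\partial\langle\theta\rangle)=\sum_{i<Q}i\,[t]^i\,\mathsf F^N(w^{(i)}),
$$
and (3) follows. Finally, $\iota(\tilde g^{\,Q})=[g]^Q$ by (\ref{frob}), and $-p=\mathsf F^N(-p)$. Applying (\ref{mono}) to each monomial of $A$ and using the additivity of $\sigma$ gives (4).
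\end{proof}

\subsection{The degree of the numerator}
The uniform denominator in the next statement is due to Igusa, and is a special case of the uniform rationality in \cite[Section 4.5]{CH}. We need a bound on the degree of the numerator as well, so we give a proof.

\begin{prop}\label{numerator}
Let $f$ be a tuple of polynomials over $W$. There are a nonzero $\Delta\in\QQ[T]$ and an integer $N_0$ such that, for every $K$, the series $\Delta P_K$ is a polynomial of degree at most $N_0e(K)$ in each variable.
\end{prop}
\begin{proof}
By Section \ref{ss:P}, we may assume that the $f_i$ are nonzero and prove the statement for the zeta function $Z_K$.

By Hironaka's theorem \cite{Hir}, there is a smooth closed subvariety $X\subset\AA^n\times\PP^l$ over $K_0$ whose projection $h$ to $\AA^n$ is an embedded resolution of $\prod f_i$. Cover $X$ by finitely many affine open sets $\Omega=\{s_\Omega\neq0\}$, where $s_\Omega$ is a polynomial over $W$ which is homogeneous of positive degree in the projective coordinates. We may choose them so that
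$$
\cO(\Omega)=K_0[y_1,\ldots,y_n,z_1,\ldots,z_L]/(G_1,\ldots,G_L),
$$
with $\det(\partial G/\partial z)$ invertible, and so that on $\Omega$
$$
f_i\circ h=\varepsilon_i\prod_jy_j^{\mu_{ij}},\qquad h^*dx=\varepsilon_0\prod_jy_j^{\nu_j-1}dy,
$$
with invertible functions $\varepsilon_0,\ldots,\varepsilon_r$.

Let $C$ be an algebraic closure of $K_0$, with valuation $v$ normalized by $v(p)=1$. Let $X^\circ\subset X(C)$ be the inverse image of $\cO_C^n$; we write its points with primitive homogeneous coordinates. Say that two points of $X^\circ$ are \emph{$a$-close} if they have the same image in $(\AA^n\times\PP^l)(\cO_C/p^a)$. By the Nullstellensatz, there is a constant $a_0$ such that the sets $\Omega^\circ=\{v(s_\Omega)\leq a_0\}$ cover $X^\circ$. For $a>a_0$, each $\Omega^\circ$ is a union of classes of $a$-close points. Below, the constants in $O(1)$ depend only on the data chosen so far.

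A regular function $\varphi$ on $\Omega$ is a polynomial divided by a power of $s_\Omega$. So it is bounded on $\Omega^\circ$, and $v(\varphi(P)-\varphi(P'))\geq a-O(1)$ for $a$-close points $P,P'$ of $\Omega^\circ$. Conversely, the $x_i$, and the quotients by $s_\Omega$ of the projective monomials of its degree, are polynomials in $(y,z)$. So, for large $b$, if $P\in\Omega^\circ$ and $P'\in\Omega(C)$ have $(y,z)$-coordinates which agree modulo $p^b$, then $P'$ lies in $X^\circ$ and is $(b-O(1))$-close to $P$.

Apply this to $y$, $z$, the $\varepsilon_i^{\pm1}$ and $\det(\partial G/\partial z)^{\pm1}$. For a suitable fixed $a$, the $v(\varepsilon_i)$ are bounded, and constant on each class in $\Omega^\circ$. By the uniqueness part of Hensel's lemma, $y$ is injective on each such class. By the existence part, there is $b$, independent of $K$, with the following property: $y$ maps the $K$-points of each class in $\Omega^\circ$ onto a union of cosets of $p^b\cO_K^n$ inside $p^{-b}\cO_K^n$.

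Assign each class to one chart and change variables. With $e=e(K)$, this writes $Z_K$ as a finite sum of terms
$$
\gamma\,T^{\alpha}\prod_{j=1}^n\int_{\beta_j+p^b\cO_K}|y_j|^{\nu_j-1}\,T^{\mu_j\ord y_j}\,|dy_j| ,
$$
where $\gamma\in\QQ$, $\mu_j=(\mu_{ij})_i$, and the entries of $\alpha\in\ZZ^r$ are $O(e)$. If $\beta_j\notin p^b\cO_K$, the $j$-th integral is a constant times $T^{\mu_j\ord\beta_j}$, with $|\ord\beta_j|\leq be$. Otherwise it is a constant times $T^{be\mu_j}/(1-q^{-\nu_j}T^{\mu_j})$. Let $\Delta$ be the product of these denominators over all $j$ and all charts. Then $\Delta Z_K$ is a power series, and also a Laurent polynomial whose exponents are $O(e)$.
\end{proof}

\subsection{Basic sets}

\begin{lem}\label{spec}
Let $G\in\CC[[X_1,\ldots,X_s,Y]]$ be rational.
\begin{enumerate}
\item The coefficient of each power of $Y$ in $G$ is rational.
\item If the coefficients of $G$ are absolutely summable, or if $G\in\CC[Y][[X]]$, then $G|_{Y=1}$ is rational.
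\end{enumerate}
\end{lem}
\begin{proof}
Write $BG=A$ with $A$ and $B$ coprime. In each case $G$ lies in a ring of power series on which the substitution $Y=y_0$ is a ring homomorphism, where $y_0=0$ for (1) and $y_0=1$ for (2). If $B$ vanished under this substitution, then so would $A$, and $Y-y_0$ would divide both. So $G|_{Y=y_0}$ is rational. For (1), apply this to the derivatives of $G$.
\end{proof}

Restricting a rational series in several variables to a cone of exponents does not preserve rationality in general. For Igusa's zeta functions it does, because an inequality between orders can be detected by one more polynomial.

\begin{prop}\label{basic}
Assume {\rm(I)}. For every basic set $S\subset R^a\times\NN^b$, the series $\sum_m\Vol(S_m)X^m$ is rational.
\end{prop}
\begin{proof}
Conditions on the zero polynomial always hold and may be dropped. Introduce variables $z\in R^b$ and put $S'=\{(\theta,z)\mid(\theta,\ord z)\in S\}$. Then
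$$
\sum_m\Vol(S_m)X^m=(1-q^{-1})^{-b}\int_{S'}(qX)^{\ord z}\,|d\theta\,dz| .
$$
Let $g=(g_1,\ldots,g_s)$ list the $z_i$ and the nonzero polynomials which occur in $S$. Outside the zero set of $\prod g_i$, which has measure zero, $S'$ is a finite disjoint union of sets $S''$ defined by conjunctions
$$
\ord M_l\leq\ord M_l'\qquad(l=1,\ldots,L),
$$
where $M_l$ and $M'_l$ are monomials in $t$ and the $g_i$. It suffices to show that $\int_{S''}X^{\ord z}$ is rational.

Put $h_l=M_l^p+t\,M_l'^p$. The two summands have different orders modulo $p$, so
$$
\ord h_l=\min(p\ord M_l,\ p\ord M_l'+1).
$$
Thus $\lambda_l=p\ord M_l-\ord h_l$ is non-negative, and it vanishes exactly when $\ord M_l\leq\ord M_l'$.

By (I), the zeta function of the tuple $(g,h)$ is rational. The vector $(\ord g,\lambda)$ is obtained from $(\ord g,\ord h)$ by an affine automorphism of $\ZZ^{s+L}$. So the power series
$$
\int_{R^{a+b}}\widetilde X^{\ord g}\,Y^{\lambda}\,|d\theta\,dz|
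$$
in $\widetilde X=(\widetilde X_1,\ldots,\widetilde X_s)$ and $Y=(Y_1,\ldots,Y_L)$ is rational too. Its coefficients are non-negative with sum $1$. By Lemma \ref{spec}, we may set all $Y_l$ equal to $0$, which restricts the integral to $S''$. By the same lemma, we may then set equal to $1$ those $\widetilde X_i$ which do not belong to the variables $z$. What remains is $\int_{S''}X^{\ord z}$.
\end{proof}

\end{document}
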